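\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On the center of enveloping algebras of Hamiltonian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the center of the enveloping algebra of the restricted Hamiltonian Lie algebras in any number of variables, in characteristic $p>3$. For the Poisson algebra and its quotient by the constants, we prove an analogue of Veldkamp's theorem. For the simple Lie algebra $H(2r)$, the center is the kernel of a derivation of a complete intersection, and it is never Cohen--Macaulay. In all these cases its smooth locus is the Azumaya locus.
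\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras in this paper are finite dimensional, and $\kk$ is an algebraically closed field of characteristic $p>3$. For a restricted Lie algebra $\g$ over $\kk$, we write $\ZZ(\g)$ for the center of the enveloping algebra $U(\g)$. It contains the $p$-center $\ZZ_p(\g)$, the polynomial algebra generated by the elements $a^p-a^{[p]}$, $a\in\g$. By a theorem of Zassenhaus \cite{Z}, $\ZZ(\g)$ is a normal domain which is finite over $\ZZ_p(\g)$, and a basic problem of modular representation theory is to describe this ring. For the Lie algebra of a reductive group, under mild restrictions on $p$, the answer is Veldkamp's theorem (\cite{V}, see also \cite{PT}). The center is a complete intersection, and it is free over the $p$-center, with a basis of monomials in finitely many Casimir elements. Moreover, every invariant in the symmetric algebra $S(\g)$ is the symbol of a central element.

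Much less is known for Lie algebras of Cartan type. The Witt algebra $W(1)$ was treated by Jakovlev \cite{J}, and $W(2)$ only very recently by Ma and Premet \cite{MP}. For the Hamiltonian series, Krylyuk \cite{Kr} studied the maximal dimension of irreducible modules, and Skryabin \cite{S1} studied the invariant polynomial functions on the Poisson algebra. As far as we know, the structure of the center has remained open for this series. One difficulty is that most of the basic invariants have degree at least $p$, so they cannot be lifted to the enveloping algebra by symmetrization.

In this paper we solve the problem for the Hamiltonian series. Let $\p$ be the Poisson algebra of truncated polynomials in $2r$ variables, let $\pb$ be its quotient by the constants, and let $\h\subset\pb$ be the simple Lie algebra $H(2r)=H(2r;\underline 1)^{(2)}$. We show that $\Gr\ZZ(\p)=S(\p)^{\p}$, and that $\ZZ(\p)$ is a complete intersection which is free over the $p$-center and is generated over it by elements of degrees $1,2,\dots,p^r$. The same holds for $\pb$, without the generator of degree one (Theorem \ref{poisson}). For the simple algebra the answer is different. We identify $\ZZ(\h)$ with the kernel of a derivation of a complete intersection, given by an explicit formula on the generators, and we prove that $\ZZ(\h)$ is not Cohen--Macaulay (Theorem \ref{simple}). In particular, it is not free over the $p$-center, so Veldkamp's theorem fails for $H(2r)$ for every $r$ and every $p>3$. Nevertheless, the Azumaya and smooth loci agree for all three Lie algebras (Theorem \ref{loci}).

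The central elements come from the Capelli elements of $\gl_{p^r}$, by degenerating the matrix algebra to $\p$. They acquire poles in this degeneration, and the main point is that the poles can be removed. The statement about the Azumaya locus uses a theorem of Brown and Goodearl \cite{BG}. To verify its hypothesis we combine a semicontinuity argument of Premet and Skryabin \cite{PS} with the technique of Tikaradze \cite{T}, who controls primes of height one by means of the Rees algebra and the Poisson bracket of the associated graded algebra.

\section{General results}

Enveloping algebras carry the standard filtration $U(\g)_{\le m}$, so that $\Gr\ZZ(\g)\subset S(\g)^{\g}$ and $\Gr\ZZ_p(\g)=S(\g)^p$. By the rank of $\chi\in\g^*$ we mean the rank of the alternating form $\chi([\,\cdot\,,\cdot\,])$. The square of the PI-degree of $U(\g)$ is the rank of $U(\g)$ over $\ZZ(\g)$. The Azumaya locus is the set of primes of $\ZZ(\g)$ at which the localization of $U(\g)$ is an Azumaya algebra.

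Enveloping algebras are Auslander-regular and Cohen--Macaulay, so the results of Brown and Goodearl give the following.

\begin{theorem}[\cite{BG}, Proposition 3.1 and Theorem 3.8]\label{bg}
Let $\g$ be a restricted Lie algebra. The largest dimension of a simple $U(\g)$-module is the PI-degree, and a maximal ideal of $\ZZ(\g)$ lies in the Azumaya locus if and only if it annihilates a simple module of this dimension. If the complement of the Azumaya locus has codimension $\geq2$, then the Azumaya locus is the smooth locus of $\spec\ZZ(\g)$.
\end{theorem}

Our source of central elements is the next statement. We put $O=\kk[[h]]$ and $K=\kk((h))$.

\begin{theorem}\label{lift}
Let $L$ be a Lie algebra over $O$ which is free of finite rank, and let $\g=L/hL$. Suppose that every nonzero homogeneous element of $S(\g)^{\g}$ is the reduction of a homogeneous element of $S(L)$ which is the symbol of a central element of $U(L\otimes_OK)$. Then $\Gr\ZZ(\g)=S(\g)^{\g}$.
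\end{theorem}

\begin{proof}
We prove two assertions by induction on $m$. First, every invariant of degree $m$ is the symbol of the reduction of a central element of $U(L)_{\le m}$. Second, every central element of $U(\g)_{\le m}$ lifts to a central element of $U(L)_{\le m}$. Both are clear for $m=0$. By subtracting an element with the same symbol, we see that the second assertion for $m$ follows from the first for $m$ and the second for $m-1$.

So let $\bar\psi\neq0$ be an invariant of degree $m$. By assumption it has a lift $\psi\in S^m(L)$ which is the symbol of a central element $u\in U(L\otimes K)$. Choose such a $u$ for which the least integer $e\geq0$ with $h^eu\in U(L)$ is as small as possible. Suppose that $e>0$. Then $h^e\psi$ vanishes modulo $h$, so the reduction of $h^eu$ is a central element of $U(\g)_{\le m-1}$. By induction it lifts to a central element $v\in U(L)_{\le m-1}$. The element $u'=u-h^{-e}v$ is central, its symbol is $\psi$, and $h^{e-1}u'\in U(L)$. This contradicts the choice of $u$. Hence $u\in U(L)$, and its reduction has symbol $\bar\psi$.
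\end{proof}

The first part of the following lemma is well known (see \cite{S2}, \cite{PT}). A monomial will be called reduced if all its exponents are less than $p$.

\begin{lemma}\label{free}
Let $\g$ be a restricted Lie algebra of dimension $d$. Let $\beta_1,\dots,\beta_\ell\in S(\g)^{\g}$ be homogeneous elements whose differentials are linearly independent outside a closed subset of $\g^*$ of codimension $\geq2$. Assume that some element of $\g^*$ has rank $d-\ell$. Then the reduced monomials in the $\beta_i$ form a basis of $S(\g)^{\g}$ over $S(\g)^p$.

If moreover each $\beta_i$ is the symbol of some $c_i\in\ZZ(\g)$, then $\Gr\ZZ(\g)=S(\g)^{\g}$, the reduced monomials in the $c_i$ form a basis of $\ZZ(\g)$ over $\ZZ_p(\g)$, and $\ZZ(\g)$ is a complete intersection.
\end{lemma}

\begin{proof}
Put $S=S(\g)$. Near a point where the $d\beta_i$ are independent, choose linear functions $u_1,\dots,u_{d-\ell}$ whose differentials complete them to a basis. On an open neighborhood of this point, the reduced monomials in the $\beta_i$ and $u_j$ form a basis of $S$ over $S^p$. The vector fields coming from $\g$ annihilate the $\beta_i$, and generically they span a space of dimension at least $d-\ell$. So generically they have the same span as the fields $\partial/\partial u_j$. Therefore every invariant is a unique combination of the reduced monomials $\beta^\alpha$ with coefficients in the fraction field of $S^p$. These coefficients are regular outside codimension $2$, so they lie in $S^p$.

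Now suppose that the $c_i$ exist. Since $\Gr\ZZ(\g)\subset S^{\g}$, we get equality, and the reduced monomials $c^\alpha$ form a basis. Write $c_i^p=\sum_\alpha z_{i\alpha}c^\alpha$ with $z_{i\alpha}\in\ZZ_p(\g)$. The symbol of $c_i^p$ lies in $S^p$, so every $c^\alpha$ occurring here has degree less than $p\deg c_i$. By induction on the degree, the quotient of $\ZZ_p(\g)[t_1,\dots,t_\ell]$ by the $\ell$ relations $t_i^p=\sum_\alpha z_{i\alpha}t^\alpha$ is spanned over $\ZZ_p(\g)$ by reduced monomials. So this quotient is $\ZZ(\g)$.
\end{proof}

Next we turn to the Azumaya locus. The family of algebras below and the use of stable ideals are taken from \cite{PS}. The passage from $t=0$ to a bound on the codimension at $t=1$ follows \cite{T}. Note that nothing is assumed about $\Gr\ZZ(\g)$.

\begin{theorem}\label{azumaya}
Let $\g$ be a restricted Lie algebra such that $U(\g)$ has PI-degree $p^m$. If the elements of rank less than $2m$ form a subset of codimension $\geq2$ in $\g^*$, then the Azumaya locus is the smooth locus of $\spec\ZZ(\g)$.
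\end{theorem}

\begin{proof}
Let $d=\dim\g$. For $(\chi,t)\in\g^*\times\kk$, let $U_{\chi,t}$ be the quotient of the tensor algebra of $\g$ by the relations
$$ab-ba=t[a,b],\qquad a^p-t^{p-1}a^{[p]}=\chi(a)^p\qquad(a,b\in\g).$$
These algebras have dimension $p^d$, and $\g$ acts on them by derivations extending the adjoint action. In a PBW basis, the multiplication and the action depend polynomially on $(\chi,t)$. Let $W$ be the set of pairs for which $U_{\chi,t}$ has a proper $\g$-stable left ideal of codimension less than $p^{2m}$. It is closed, because Grassmannians are proper. It is a cone, as one sees by rescaling the generators.

We claim that $(\chi,0)\notin W$ if $\chi$ has rank at least $2m$. The algebra $U_{\chi,0}$ is commutative and local. Let $\m$ be its maximal ideal. Choose $a_i,b_j\in\g$, $1\le i,j\le2m$, with $\chi([a_i,b_j])=\delta_{ij}$. Put $u_j=b_j-\chi(b_j)\in\m$, and let $D_i$ be the derivation defined by $a_i$. Suppose that a $\g$-stable ideal contains a nontrivial linear combination $\sum\lambda_\alpha u^\alpha$ of reduced monomials. Take $\alpha$ of the least total degree with $\lambda_\alpha\neq0$, and apply $D_1^{\alpha_1}\cdots D_{2m}^{\alpha_{2m}}$. The result is congruent to $\alpha!\,\lambda_\alpha$ modulo $\m$, so the ideal contains a unit. This proves the claim.

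Thus $\dim(W\cap\{t=0\})\le d-2$. Since $W$ is a closed cone, $\dim W\le d-1$, and therefore $\dim(W\cap\{t=1\})\le d-2$. Let $(\chi,1)\notin W$, and let $M$ be a simple module over the reduced enveloping algebra $U_{\chi,1}$. Its annihilator is $\g$-stable and has codimension $(\dim M)^2$. Hence $\dim M\geq p^m$. As $\ZZ(\g)$ is finite over $\ZZ_p(\g)$, Theorem \ref{bg} shows that the complement of the Azumaya locus has codimension $\geq2$, and then that the two loci coincide.
\end{proof}

Finally, we need a version for derivations of an argument from the modular invariant theory of finite groups (see Kemper \cite{Ke}).

\begin{lemma}\label{depth}
Let $C$ be a finitely generated commutative Cohen--Macaulay $\kk$-algebra, and let $D$ be a derivation of $C$ such that $D^p=0$ and $Z=\ker D$ is a domain. Suppose that $D(C)$ lies in a maximal ideal $\m$, and that the common zeros of some three elements of $D(C)$ have codimension $\geq3$. Then $Z$ is not Cohen--Macaulay at $\m\cap Z$.
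\end{lemma}

\begin{proof}
We use the standard identity
$$D^{p-1}(c^{p-1}Dc)=c^{p-1}D^pc-(Dc)^p.$$
It is obtained by expanding $\frac1pD^p(c^p)$ over the integers by the Leibniz rule and collecting the terms into orbits under cyclic permutations of the $p$ factors. It shows that $(Dc)^p\in Z\cap D(C)$ for all $c\in C$. So there are $v_1,v_2,v_3\in C$ such that the elements $a_i=Dv_i$ lie in $Z$ and their common zeros have codimension $\geq3$.

Since $C^p\subset Z$, the algebra $Z$ is finitely generated and $\spec C\to\spec Z$ is a homeomorphism. Localize both rings at $\m\cap Z$. They become local, and $D$ still takes values in the maximal ideal. Suppose that $Z$ is Cohen--Macaulay. Then $a_1,a_2,a_3$ is a regular sequence both in $Z$ and in $C$. The elements $u_{ij}=a_iv_j-a_jv_i$ lie in $Z$ and satisfy
$$a_1u_{23}-a_2u_{13}+a_3u_{12}=0.$$
Hence $u_{12}=a_1z_2-a_2z_1$ with $z_1,z_2\in Z$, that is, $a_1(v_2-z_2)=a_2(v_1-z_1)$. It follows that $v_1-z_1=a_1v$ for some $v\in C$. Applying $D$ gives $a_1=a_1Dv$, so $Dv=1$. This is a contradiction.
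\end{proof}

\section{Applications to Hamiltonian Lie algebras}

We begin with the definitions. Fix $r\geq1$, and put $N=p^r$, $\delta=r(p-1)$. Let
$$B=\kk[x_1,\dots,x_r,y_1,\dots,y_r]/(x_1^p,\dots,x_r^p,y_1^p,\dots,y_r^p),$$
with the Poisson bracket given by $\{y_i,x_j\}=\delta_{ij}$ and $\{x_i,x_j\}=\{y_i,y_j\}=0$. We denote by $\p$ the space $B$ regarded as a Lie algebra. For $f\in B$, let $\int f$ be the coefficient of the monomial $w=\prod_i(x_iy_i)^{p-1}$. This functional vanishes on brackets. Put
$$\p'=\ker\textstyle\int,\qquad\pb=\p/\kk,\qquad\h=\p'/\kk.$$
Then $\h$ is the simple Lie algebra $H(2r)$, of dimension $N^2-2$. The form $\int fg$ on $\p$ is invariant and nondegenerate. It gives identifications $\p^*=\p$, $\pb^*=\p'$ and $\h^*=\h$. The radical of the alternating form attached to $f\in\p^*$ is the centralizer of $f$ in $\p$. We write $z$ for the element $1\in B$ when it is regarded as an element of $S(\p)$ or $U(\p)$. As functions on $\p^*$, we have $z(f)=\int f$ and $w(f)=f(0)$.

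Let $A$ be the $O$-algebra with generators $x_i,y_i$ and relations
$$[y_i,x_j]=h\delta_{ij},\qquad[x_i,x_j]=[y_i,y_j]=0,\qquad x_i^p=y_i^p=0.$$
The reduced monomials $x^\alpha y^\gamma$ form a basis of $A$, and $A/hA=B$. Letting $y_i$ act as $h\,\partial/\partial x_i$ on truncated polynomials in the $x_i$, we identify $A\otimes K$ with the algebra of $N\times N$ matrices. Let $L$ be $A$ with the bracket $h^{-1}[a,b]$. Thus $L/hL=\p$ and $L\otimes K\cong\gl_N(K)$.

Extend $\int$ to $A$ as the coefficient of the top monomial. For $0\le a<p$, the sum $\sum_{n=0}^{p-1}n(n-1)\cdots(n-a+1)=a!\binom p{a+1}$ is $0$ modulo $p$ if $a<p-1$, and is $-1$ if $a=p-1$. Therefore
\begin{equation}\label{trace}
\Tr(a)=(-1)^rh^{\delta}\textstyle\int a,\qquad a\in A.
\end{equation}
So $\int ab$ is a symmetric invariant form on $L$. It is perfect, since it is nondegenerate modulo $h$. We use it to identify $S(L)$ with the ring of polynomial functions on $L$.

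The restricted structure is defined as in \cite{BK}. A monomial $e=x^\alpha y^\gamma$ with $\alpha\neq\gamma$ satisfies $e^p=0$ in $A$, for reasons of weight. If $\alpha=\gamma$, then $e$ is a product of $|\alpha|$ commuting factors $x_iy_i-jh$, $j\in\mathbb F_p$, and $e^p=h^{|\alpha|(p-1)}e$. By Jacobson's formula, it follows that for $a\in A$ with constant coefficient $a_0$, the element
$$a^{[p]}=h^{1-p}(a^p-a_0^p)$$
lies in $A$. The same is true in $A\otimes_OR$ for any flat commutative $O$-algebra $R$. This makes $L$ and $\p$ restricted Lie algebras. In $\p$ we have $(x_iy_i)^{[p]}=x_iy_i$, and $e^{[p]}=0$ for all other monomials. In particular, $\pb$ and $\h$ inherit the restricted structure.

For $0\le n<N$ with base $p$ expansion $n=\sum n_jp^j$, we put
$$\sigma(n)=\sum_jn_j,\qquad f^{\la n\ra}=\prod_{j=0}^{r-1}\big(f^{[p^j]}\big)^{n_j},$$
where the product is taken in $A$ or in $B$.

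The next two lemmas produce the invariants in $S(\p)$. These invariants are the subject of \cite{S1}, and we do not claim their description as new. We give the proofs because we need the invariants together with their deformations over $O$.

\begin{lemma}\label{regular}
Let $\Sigma$ be the set of $f\in\p$ for which the linear parts of $f,f^{[p]},\dots,f^{[p^{r-1}]}$ are linearly dependent. If $f\notin\Sigma$, then the elements $f^{\la n\ra}$, $0\le n<N$, form a basis of the centralizer of $f$. The set $\Sigma$ has codimension $\geq2$ in $\p$, and $\Sigma\cap\p'$ has codimension $\geq2$ in $\p'$.
\end{lemma}

\begin{proof}
Let $f\notin\Sigma$. After subtracting their constant terms, the elements $f^{[p^j]}$, $j<r$, are part of a system of truncated polynomial generators of $B$. So the $f^{\la n\ra}$ are linearly independent, and they clearly centralize $f$. Conversely, an element $g$ of the centralizer is killed by the vector fields $(\ad f)^{p^j}$, $j<r$, whose values at the origin are independent. Hence the lowest homogeneous part of $g$ is killed by $r$ fixed independent constant vector fields. So the centralizer has dimension at most $p^r$.

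The set $\Sigma$ is a closed cone. The linear part of $f^{[p^j]}$ is determined by $(\ad f)^{p^j}$, so $\Sigma$ is stable under adding constants and under the linear action of $Sp_{2r}$. Consider
$$f_*=\sum_{i=1}^r(x_1\cdots x_{i-1})^{p-1}y_i\in\p'.$$
Grade the subalgebra generated by the $x_i$ by $\deg x_i=p^{i-1}$. It has exactly one monomial in each degree $0,\dots,N-1$. The derivation $\ad f_*$ acts on it as $\sum_i(x_1\cdots x_{i-1})^{p-1}\partial/\partial x_i$, and takes the monomial of degree $n>0$ to a nonzero multiple of the monomial of degree $n-1$. So $(\ad f_*)^{p^j}x_i$ has a nonzero constant term exactly when $i=j+1$. Thus $f_*\notin\Sigma$.

Suppose that $\Sigma$ has a component of codimension one in $\p$, or that $\Sigma\cap\p'$ has one in $\p'$. The union of all such components is defined by a homogeneous polynomial $F$ of positive degree. It is $Sp_{2r}$-invariant, since this group has no nontrivial characters. The symplectic substitution $x_i\mapsto t^{-p^{i-1}}x_i$, $y_i\mapsto t^{p^{i-1}}y_i$ takes $f_*$ to $tf_*$. Hence $F(f_*)=0$, which contradicts $f_*\notin\Sigma$.
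\end{proof}

Let $R=S(L)$, and let $\xi\in A\otimes_OR$ be the generic element of $A$. Put $\xi_j=\xi^{[p^j]}$, and let $s_j\in R$ be the $p$-th power of the constant coefficient of $\xi_j$. Define polynomials in a variable $T$ over $R[h^{-1}]$ by
$$T_0=T,\qquad T_{j+1}=h^{1-p}(T_j^p-s_j),\qquad T^{\la n\ra}=\prod_jT_j^{n_j}.$$
Then $T_j(\xi)=\xi_j$, and the leading term of $T_j$ is $h^{1-p^j}T^{p^j}$. So the $T^{\la n\ra}$ form a basis of the polynomials of degree less than $N$, and there are unique $b_1,\dots,b_N\in R[h^{-1}]$ such that
\begin{equation}\label{char}
\det(T-\xi)=h^{N-1}\Big(T_r-(-1)^r\sum_{n=1}^Nb_nT^{\la N-n\ra}\Big).
\end{equation}
The function $b_n$ is homogeneous of degree $n$. It lies in the $K$-algebra generated by the coefficients of the characteristic polynomial and the $p$-th powers of linear functions. In particular, it is $L$-invariant.

We will also use the grading of the Lie algebra $\p$ in which a monomial of degree $m$ has weight $m-2$. It extends to $S(\p)$ and $U(\p)$. The weights of $z$ and $w$ are $-2$ and $2\delta-2$.

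\begin{lemma}\label{invariants}
The elements $b_n$ lie in $R$. Their reductions $\beta_n\in S(\p)^{\p}$ satisfy
\begin{equation}\label{gradient}
(d\beta_n)_f(a)=\textstyle\int f^{\la n-1\ra}a,\qquad f,a\in\p,
\end{equation}
and $\beta_n$ has weight $(n-1)(2\delta-4)+2\sigma(n-1)-2$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\xi_r=(-1)^r\sum b_n\xi^{\la N-n\ra}$. If some $b_n$ had a pole at $h=0$, then clearing the denominator and reducing modulo $h$ would give a nontrivial linear relation between the $f^{\la n\ra}$ for general $f\in\p$. Lemma \ref{regular} excludes this. So $b_n\in R$.

For a polynomial $P(T)$, let $P^\sharp$ be the value at $X=\xi$ of the divided difference $(P(T)-P(X))/(T-X)$. From $T_{j+1}-T_{j+1}(X)=h^{1-p}(T_j-T_j(X))^p$ we get
$$T_j^\sharp=h^{-j(p-1)}\prod_{i<j}(T_i-\xi_i)^{p-1}.$$
Since $(T_i-\xi_i)^{p-1}=\sum_{a=0}^{p-1}T_i^a\xi_i^{p-1-a}$, and the digits of $N-n$ and $n-1$ add up to $p-1$ in each place, we have
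$$h^\delta T_r^\sharp=\sum_{n=1}^NT^{\la N-n\ra}\xi^{\la n-1\ra}.$$
On the other hand, for $n<N$,
$$(T^{\la n\ra})^\sharp=\sum_{j=0}^{r-1}T_j^\sharp\cdot\prod_{i<j}\xi_i^{n_i}\cdot\sum_{a+b=n_j-1}T_j^a\xi_j^b\cdot\prod_{i>j}T_i^{n_i}.$$
Every $T_i$ occurs here with exponent less than $p$, and the pole in $h$ has order at most $(r-1)(p-1)<\delta$. So the coefficients of $h^\delta(T^{\la n\ra})^\sharp$ in the basis $T^{\la m\ra}$ lie in $hA\otimes R$.

Now differentiate \eqref{char} in the direction of $a\in A$, and denote this derivative by $\partial_a$. The $s_j$ are $p$-th powers, so $\partial_aT_j=0$. Also $\partial_a\det(T-\xi)=-\Tr(\adj(T-\xi)a)$, and the adjugate matrix $\adj(T-\xi)$ equals $(\det(T-\xi))^\sharp$. By \eqref{trace} we obtain
$$\sum_n(\partial_ab_n)T^{\la N-n\ra}=\int h^\delta\Big(T_r^\sharp-(-1)^r\sum_nb_n(T^{\la N-n\ra})^\sharp\Big)a.$$
Comparing the coefficients of $T^{\la N-n\ra}$ and reducing modulo $h$ gives \eqref{gradient}.

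To find the weight, note that the whole construction is defined over $\kk[h^{\pm1}]$. Give $x_i,y_i$ degree $1$, give $h$ degree $2$ and $T$ degree $0$, and give the coefficient in $\xi$ of a monomial $e$ degree $-\deg e$. Then $\det(T-\xi)$ has degree $0$ and $T_j$ has degree $-2(p^j-1)$. Since $\sigma(N-n)=\delta-\sigma(n-1)$, it follows from \eqref{char} that $b_n$ has degree $-2(n-1)-2\delta+2\sigma(n-1)$. Modulo $h$, the coefficient of $e$ is the linear function defined by the monomial $w/e$, whose weight is $2\delta-2-\deg e$. So the weight of $\beta_n$ is obtained by adding $n(2\delta-2)$ to the degree just found.
\end{proof}

Euler's formula and \eqref{gradient} show that
\begin{equation}\label{euler}
n\beta_n(f)=\textstyle\int f^{\la n\ra}\quad\text{if }p\nmid n.
\end{equation}
In particular, $\beta_1=z$, and $\beta_n(f)=\frac1n\int f^n$ for $n<p$.

Since $\int$ vanishes on brackets, there is a derivation $D$ of $U(\p)$ such that $D(a)=\int a\in\kk$ for $a\in\p$. It satisfies $D^p=0$, it kills $z$ and $\ZZ_p(\p)$, and it lowers the weight by $2\delta-2$. It also lowers the filtration degree by one, and it induces on $S(\p)$ the derivative in the direction of $1\in B$. Let $\varepsilon$ denote the augmentation of an enveloping algebra.

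\begin{theorem}\label{poisson}
There are elements $c_1,\dots,c_N\in\ZZ(\p)$ with symbols $\beta_1,\dots,\beta_N$ such that
$$c_1=z,\qquad Dc_{n+1}=nc_n\quad(1\le n<N).$$
The reduced monomials in $c_1,\dots,c_N$ form a basis of $\ZZ(\p)$ over $\ZZ_p(\p)$. We have $\ZZ(\pb)=\ZZ(\p)/(z)$, and the reduced monomials in $c_2,\dots,c_N$ form a basis of this ring over $\ZZ_p(\pb)$. For $\g=\p$ and $\g=\pb$, the ring $\ZZ(\g)$ is a complete intersection and $\Gr\ZZ(\g)=S(\g)^{\g}$. Finally, $\varepsilon\circ D$ vanishes on $\ZZ(\p)$.
\end{theorem}

\begin{proof}
By Lemma \ref{regular} and \eqref{gradient}, at a point outside $\Sigma$ the $d\beta_n$ are independent and the rank is $N^2-N$. By Lemma \ref{free}, $S(\p)^{\p}$ is generated by the $\beta_n$ and the $p$-th powers. So every homogeneous invariant is the reduction of a homogeneous $\psi\in S(L)$ which is a polynomial in the $b_n$ and the $p$-th powers of linear functions.

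Over $K$, such a $\psi$ is a polynomial in these $p$-th powers and the coefficients of the characteristic polynomial. The former are symbols of elements of the $p$-center of $U(L\otimes K)$. The latter are, up to nonzero scalars, the symbols of the Capelli elements of $U(\gl_N)$, which are central and are defined over the integers (see \cite{HU}). Thus $\psi$ is the symbol of a central element of $U(L\otimes K)$. Theorem \ref{lift} now gives $\Gr\ZZ(\p)=S(\p)^{\p}$.

For $n$ divisible by $p$, choose a central element $c_n$ with symbol $\beta_n$. Since the center is graded, we may take it homogeneous of the same weight as $\beta_n$. For $p\nmid n$, define $c_n=\frac1nDc_{n+1}$ by descending induction. This element is central and homogeneous, and its symbol is $\beta_n$ by \eqref{gradient} and \eqref{euler}. If $p\mid n$, then $Dc_{n+1}=0$, because $D^p=0$. The difference $c_1-z$ is a scalar of weight $-2$, so it is zero. The statements on the structure of $\ZZ(\p)$ follow from Lemma \ref{free}.

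The same lemma applies to $\pb$ and the images of $c_2,\dots,c_N$. Indeed, $\pb^*=\p'$ is the hyperplane $\beta_1=0$. At its points outside $\Sigma$, the restrictions of $d\beta_2,\dots,d\beta_N$ are independent, and the rank is $N^2-N=\dim\pb-(N-1)$. So $\ZZ(\p)\to\ZZ(\pb)$ is surjective. Its kernel is $z\ZZ(\p)$, since $U(\p)$ is a domain.

By the Leibniz rule, it is enough to check the last assertion on the generators $c_n$. If $\varepsilon(Dc_n)\neq0$, then $c_n$ has weight $2\delta-2$. But $c_1$ and $c_2$ have weights $-2$ and $2\delta-4$. For $n\geq3$ the weight is at least $4\delta-8$ by Lemma \ref{invariants}, and $4\delta-8>2\delta-2$ because $\delta\geq4$.
\end{proof}

To pass to the simple algebra, we need one more estimate. Notice that the set
$$Y=\{f\in\p:\ \textstyle\int f=\int f^2=\int f^3=\int f^4=0\}$$
is stable under adding constants.

\begin{lemma}\label{codim}
The set $Y$ has codimension $4$ in $\p$.
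\end{lemma}

\begin{proof}
Put $g=f-f(0)$. If $g^3\neq0$, then $1,f,f^2,f^3$ are linearly independent, since $g$ is nilpotent. At such points the four equations have independent differentials. If $g^3=0$, then the linear part of $f$ vanishes, as $p>3$, and the quadratic part $q$ satisfies $q^3=0$. The last condition is nontrivial, since $(x_1y_1)^3\neq0$. Together with $\int f=0$, these conditions define a set of codimension at least $2r+2\geq4$.
\end{proof}

The element $w^p$ of $U(\pb)$ lies in the $p$-center, and $\ZZ_p(\pb)=\ZZ_p(\h)[w^p]$. Put
$$C=\ZZ(\pb)/(w^p).$$
By Theorem \ref{poisson}, $C$ is a complete intersection, and the reduced monomials in $c_2,\dots,c_N$ form its basis over $\ZZ_p(\h)$. The derivation $D$ descends to the $\ZZ_p(\h)$-linear derivation of $C$ given by
$$Dc_2=0,\qquad Dc_{n+1}=nc_n\quad(2\le n<N).$$

\begin{theorem}\label{simple}
Let $\h=H(2r)$, where $r\geq1$ and $p>3$. Then $\ZZ(\h)$ is isomorphic, as an algebra over $\ZZ_p(\h)$, to the kernel of $D$ on $C$. It has rank $p^{N-2}$ over $\ZZ_p(\h)$, and it is not Cohen--Macaulay at the central character of the trivial module. In particular, $\ZZ(\h)$ is not a projective $\ZZ_p(\h)$-module, and it is not a direct summand of the $\ZZ_p(\h)$-module $U(\h)$.
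\end{theorem}

\begin{proof}
We have $U(\pb)=\bigoplus_{i\geq0}U(\h)w^i$, and $D$ acts as $\partial/\partial w$. The element $c_3$ has degree $3<p$, and in $U(\pb)$ we have $Dc_3=2c_2$, $Dc_2=0$. Therefore
$$c_2\in U(\h),\qquad c_3\in2c_2w+U(\h).$$
Moreover $c_2\neq0$, by Theorem \ref{poisson}. If $u\in\ZZ(\h)$, then $0=[u,c_3]=2c_2[u,w]$, so $u$ commutes with $w$. Thus $\ZZ(\h)\subset\ZZ(\pb)$.

Let $V=U(\pb)/(w^p)=\bigoplus_{i<p}U(\h)w^i$. The kernel of $D$ on $V$ is $U(\h)$. The map $C\to V$ is injective, because if $w^pu$ is central in the domain $U(\pb)$, then so is $u$. Hence the kernel of $D$ on $C$ is the intersection $C\cap U(\h)$ in $V$. This intersection is central in $U(\h)$, and it contains $\ZZ(\h)$ by the previous paragraph. So it equals $\ZZ(\h)$.

Since $V$ is free over $U(\h)$, the $\ZZ(\h)$-module $C$ is torsion-free. In $C[c_2^{-1}]$ the element $s=c_3/(2c_2)$ satisfies $Ds=1$. As $D^p=0$, the elements $1,s,\dots,s^{p-1}$ form a basis of this ring over the kernel of $D$. So $C$ has rank $p$ over $\ZZ(\h)$. It has rank $p^{N-1}$ over $\ZZ_p(\h)$, and the claim about the rank follows.

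Now we apply Lemma \ref{depth}. The ring $C$ is Cohen--Macaulay of dimension $N^2-2$. By Theorem \ref{poisson}, $D(C)$ lies in the maximal ideal $\ker\varepsilon$. Since $p\geq5$, the elements $c_2,c_3,c_4$ lie in $D(C)$. The associated graded algebra of $C/(c_2,c_3,c_4)$ is a quotient of
$$S(\pb)^{\pb}/(w^p,\beta_2,\beta_3,\beta_4).$$
The ring $S(\pb)^{\pb}$ contains $S(\pb)^p$, so its spectrum is homeomorphic to $\p'$. By \eqref{euler}, the spectrum of the displayed quotient is homeomorphic to $\{f\in Y:f(0)=0\}$. This set has dimension $N^2-5$ by Lemma \ref{codim}. So the common zeros of $c_2,c_3,c_4$ have codimension $\geq3$ in $\spec C$, and Lemma \ref{depth} shows that $\ZZ(\h)$ is not Cohen--Macaulay at $\ker\varepsilon$.

The last assertions follow, since $\ZZ_p(\h)$ is a polynomial ring over which $U(\h)$ is free.
\end{proof}

We can now determine the Azumaya locus. The value of the PI-degree below is the one predicted by the first Kac--Weisfeiler conjecture (cf.\ \cite{Kr}, \cite{PS}).

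\begin{theorem}\label{loci}
Let $\g$ be one of $\p,\pb,\h$. Then $U(\g)$ has PI-degree $p^{N(N-1)/2}$, and a simple $U(\g)$-module has this dimension if and only if its central character is a smooth point of $\spec\ZZ(\g)$.
\end{theorem}

\begin{proof}
The three Lie algebras have dimensions $N^2$, $N^2-1$, $N^2-2$. By Theorems \ref{poisson} and \ref{simple}, their centers have ranks $p^N$, $p^{N-1}$, $p^{N-2}$ over the $p$-centers. This gives the PI-degree. By Theorems \ref{bg} and \ref{azumaya}, it remains to check that the elements of $\g^*$ have rank $N^2-N$ outside codimension $2$. For $\p$ and $\pb$ this is Lemma \ref{regular}.

Let $f\in\p'\setminus\Sigma$, and suppose that $\int f^2\neq0$ or $\int f^3\neq0$. Then the centralizer of $f$ is not contained in $\p'$. So the alternating form attached to $f$ has the same rank on $\p'$, and hence on $\h$, as on $\p$. The excluded elements of $\p'$ form a set which is stable under adding constants. It has codimension $\geq2$ in $\p'$ by Lemmas \ref{regular} and \ref{codim}, so its image in $\h^*$ has codimension $\geq2$ as well.
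\end{proof}

Theorem \ref{simple} describes $\ZZ(\h)$ as a kernel. It does not give a minimal system of generators, and we do not know whether $\Gr\ZZ(\h)=S(\h)^{\h}$. The special and contact series are not treated here, since our construction of central elements relies on the deformation of $\p$ to $\gl_N$.

\end{document}
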